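\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}{Notation}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
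\title[Smooth mirror threefolds from good pairs]{Smooth Calabi-Yau mirror threefolds from good pairs of generalized nef partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible good pair of generalized nef partitions which defines threefolds can be enlarged so as to give two families of smooth Calabi-Yau threefolds with exchanged Hodge numbers. The codimension is arbitrary, and neither reflexivity nor quasismoothness is assumed: it is enough to add monomials and rays until no more can be added. In particular, Mavlyutov's mirror conjecture for irreducible $\qq$-nef-partitions holds for threefolds. For fourfolds of codimension two the same procedure can fail to give even a quasismooth family.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The mirror construction of Batyrev \cite{Bat} and Borisov \cite{Bor} starts from a nef partition of a reflexive polytope. It gives two families of Calabi-Yau complete intersections with dual stringy Hodge numbers \cite{BB}, and in dimension three both families have smooth models. Several extensions beyond the reflexive case have been proposed. Mavlyutov \cite{Mav} introduced $\qq$-nef-partitions and conjectured that they pass the topological mirror test. Artebani, Comparin and Guilbot defined good pairs of polytopes \cite{ACG16} and of generalized nef partitions \cite{ACG}, whose duality also contains the Berglund-H\"ubsch-Krawitz transposition \cite{BH,Kr}. They show that an irreducible good pair defines Calabi-Yau varieties if it is quasismooth. They also observe that this hypothesis can fail and is not preserved by the duality. The Hodge numbers of dual families are not compared in general.

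For threefold hypersurfaces these difficulties disappear, for a combinatorial reason found by Skarke \cite{Sk} (see also \cite{Bat17}). If one enlarges a good pair of four-dimensional polytopes as far as possible, one reaches a reflexive polytope. This fails in higher codimension, already for the complete intersection of degrees $(3,4)$ in $\pp(1,1,1,1,1,2)$. Non-reflexive threefolds have thus been treated individually, most recently by Kanazawa \cite{Ka}. In high dimension Mavlyutov's conjecture is false even for hypersurfaces \cite{Bat17}. In this paper we show that for threefolds the geometric consequences of reflexivity survive in every codimension.

We consider lattice polytopes $\Delta_1,\dots,\Delta_s$ and $\nabla_1,\dots,\nabla_s$ in dual lattices of rank $n+s$. Each of them contains the origin, both Minkowski sums contain it in their interior, and
\[
\pr{\Delta_i}{\nabla_j}\geq-\delta_{ij}.
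\]
We call such a pair \emph{saturated} if none of the polytopes can be enlarged. Every good pair is contained in a saturated pair. The nonzero lattice points of the $\nabla_j$ generate the rays of a projective simplicial toric variety $Z$, and the lattice points of the $\Delta_i$ give the monomials of a general complete intersection $X\subseteq Z$ of dimension $n$. Exchanging the two collections gives $X^*\subseteq Z^*$. The divisors which cut out $X$ are not required to be Cartier or nef, and $X$ can meet their base loci, so Bertini's theorem does not control its singularities.

\begin{introthm}[see Theorems \ref{smooth} and \ref{mirror}]
For every irreducible saturated pair with $n=3$, and for every choice of $Z$ and $Z^*$, the varieties $X$ and $X^*$ are smooth Calabi-Yau threefolds, and
\[
h^{1,1}(X)=h^{2,1}(X^*),\qquad h^{2,1}(X)=h^{1,1}(X^*).
\]
\end{introthm}

\begin{introcor}[see Corollaries \ref{cor-good} and \ref{cor-mav}]
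Every irreducible good pair of generalized nef partitions with $n=3$, quasismooth or not, gives a pair of smooth Calabi-Yau threefolds with exchanged Hodge numbers. They specialize, up to birational equivalence, to the two dual families of \cite{ACG}. Moreover, the threefolds defined by dual irreducible $\qq$-nef-partitions pass the topological mirror test.
\end{introcor}

The dimension bound in the smoothness statement is optimal. In Proposition \ref{fourfold} we give a saturated pair with $n=4$ and $s=2$ for which $X$ is not quasismooth, whatever the choice of $Z$.

The main new result is the smoothness of $X$, and its proof is elementary. We show that a singular point of the general member would produce a lattice point missing from one of the polytopes. For the Hodge numbers we use the Landau-Ginzburg formulation of toric mirror symmetry, as in \cite{Bor13,Cl,AP}. In that setting Aspinwall and Plesser \cite{AP} conjectured that a condition closely related to saturation guarantees nonsingularity. We prove that $X$ is the whole critical locus of the associated potential and compute its Euler number. A theorem of Harder and Lee \cite{HL} on dual Landau-Ginzburg models then gives the one remaining equality, that of the total Betti numbers.

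Section \ref{sec-back} recalls some facts on general Laurent systems. Section \ref{sec-sat} introduces saturated pairs and their complete intersections. Smoothness is proved in Section \ref{sec-smooth}. Section \ref{sec-mirror} contains the comparison of Hodge numbers, the corollaries and the examples.

\section{Toric background}\label{sec-back}

\subsection{Toric setting}
We work over $\cc$ and refer to \cite{CLS} for toric varieties. Let $M,N$ be dual lattices. We identify a cone of a simplicial fan in $N_\rr$ with the set $\sigma$ of its primitive generators, so that $|\sigma|$ is its dimension. The corresponding orbit $O_\sigma$ is a torus with character lattice $\sigma^\perp\cap M$. Near $O_\sigma$ the toric orbifold is the product of $O_\sigma$ with the quotient of $\cc^\sigma$ by a group of order $\mult(\sigma)$. In this chart the character $\chi^m$ is $\prod_{a\in\sigma}x_a^{\pr ma}$ times a character of $O_\sigma$. Critical points of functions are always understood in these charts.

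We write $\ell^*(\Delta)$ for the number of lattice points in the relative interior of a polytope $\Delta$. A \emph{Calabi-Yau manifold} is a smooth connected projective variety with trivial canonical bundle and $h^i(\Osh)=0$ for $0<i<\dim$.

\subsection{General Laurent systems}
Let $f_1,\dots,f_k$ be Laurent polynomials on a torus $T$, with prescribed nonempty supports and general coefficients. Let $\Delta_j$ be the Newton polytope of $f_j$, let $\Delta_J=\sum_{j\in J}\Delta_j$, and let $V\subseteq T$ be the common zero scheme.

\begin{lemma}\label{laurent}
The following hold.
\begin{enumerate}
\item $V$ is empty or smooth of pure codimension $k$.
\item If $V\neq\emptyset$, there are $u_j,v_j$ in the support of $f_j$ such that the $k$ vectors $v_j-u_j$ are linearly independent.
\item If $k=1$ and $\dim T>0$, then $\chi(V)=(-1)^{\dim T-1}\Vol(\Delta_1)$, where $\Vol$ is the normalized volume in dimension $\dim T$.
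\item Suppose that $\dim T>k$, that $\Delta_1+\dots+\Delta_k$ is full-dimensional with exactly one interior lattice point, and that $\ell^*(\Delta_J)=0$ for all nonempty proper $J$. Then $V$ is nonempty and irreducible, and its smooth projective models have $h^i(\Osh)=0$ for $0<i<\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is Bertini's theorem. Up to monomial factors, the $f_j$ with $j\in J$ come from a quotient torus of dimension $\dim\Delta_J$. If $V\neq\emptyset$, then (i) gives $\dim\Delta_J\geq|J|$ for all $J$, and (ii) follows from Rado's theorem on independent transversals \cite{Ra}. Item (iii) is Kouchnirenko's formula \cite{Ko,Kh}.

For (iv), take a smooth projective fan refining the normal fans of the $\Delta_j$. The closure of $V$ is a smooth complete intersection of base point free divisors $D_j$ \cite{Kh}. The cohomology of $\Osh(-\sum_{j\in J}D_j)$ is concentrated in degree $\dim\Delta_J$ and has dimension $\ell^*(\Delta_J)$ \cite[Theorem 9.2.7]{CLS}. The Koszul complex then gives $h^0(\Osh)=1$ and the stated vanishing.
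\end{proof}

\section{Saturated pairs}\label{sec-sat}

\subsection{Definition and first properties}
From now on $M$ has rank $n+s$, with $n,s\geq1$.

\begin{definition}
An \emph{admissible pair} $\mathcal Q=(\Delta_\bullet,\nabla_\bullet)$ of \emph{dimension} $n$ consists of lattice polytopes $\Delta_1,\dots,\Delta_s\subseteq M_\rr$ and $\nabla_1,\dots,\nabla_s\subseteq N_\rr$, all containing the origin, such that $\pr{\Delta_i}{\nabla_j}\geq-\delta_{ij}$ and the origin is interior to $\sum_i\Delta_i$ and to $\sum_j\nabla_j$. Its \emph{dual} is $\mathcal Q^*=(\nabla_\bullet,\Delta_\bullet)$. The pair is \emph{saturated} if
\begin{align*}
\Delta_i&=\Conv\{m\in M:\pr m{\nabla_j}\geq-\delta_{ij}\text{ for all }j\},\\
\nabla_j&=\Conv\{y\in N:\pr{\Delta_i}y\geq-\delta_{ij}\text{ for all }i\}.
\end{align*}
A \emph{saturation} of $\mathcal Q$ is a saturated pair whose polytopes contain those of $\mathcal Q$.
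\end{definition}

Saturations always exist. Indeed, the right hand sides above are bounded, because they lie in the polars of $\sum\nabla_j$ and $\sum\Delta_i$. So one can first enlarge the $\Delta_i$ by the first formula, and then the $\nabla_j$ by the second. The second step only adds inequalities which the new $\Delta_i$ satisfy, so the first formula remains true.

\begin{example}\label{ex-good}
Let $\mathcal P=(\Pi(\Delta^1),\Pi(\Delta^2))$ be a good pair of generalized nef partitions, with dual $\mathcal P^*=(\Pi(\nabla^2),\Pi(\nabla^1))$. By \cite[\S\S2.2, 3.1]{ACG} the pair $(\Delta^1_\bullet,\nabla^2_\bullet)$ is admissible, and its dual is the pair attached to $\mathcal P^*$. The family $\mathcal F_{\mathcal P}$ is defined by general Laurent polynomials with Newton polytopes $\Delta^1_i$. A saturation of $\mathcal P$ will mean a saturation of $(\Delta^1_\bullet,\nabla^2_\bullet)$.

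For dual $\qq$-nef-partitions, the convex hulls of the lattice points of the summands already form a saturated pair \cite[\S2]{Mav}.
\end{example}

\begin{notation}
Let $\bar M=M\oplus\zz^s$ and $\bar N=N\oplus\zz^s$, dual lattices of rank $d=n+2s$. With $e_1,\dots,e_s$ the standard basis of $\zz^s$, put
\[
B_i=(\Delta_i\cap M)\times\{e_i\},\quad A_j=(\nabla_j\cap N)\times\{e_j\},\quad B=\bigcup_iB_i,\quad A=\bigcup_jA_j.
\]
Thus $\pr BA\geq0$. Let $b_i=(0,e_i)\in B_i$ and $p_j=(0,e_j)\in A_j$, and put
\[
\mu=b_1+\dots+b_s,\qquad \nu=p_1+\dots+p_s.
\]
The \emph{heights} of $m\in\bar M_\rr$ and $y\in\bar N_\rr$ are $\hgt m=\pr m\nu$ and $\hgt y=\pr\mu y$. All elements of $A$ and $B$ have height one. The $b_i$ are the marked monomials of \cite{ACG}: $b_i$ takes the value $1$ on $A_i$ and $0$ on the rest of $A$.
\end{notation}

\begin{lemma}\label{height}
Let $\mathcal Q$ be admissible and let $y\in\bar N_\rr$ be nonzero and nonnegative on $B$. Then $\hgt y>0$. If $\mathcal Q$ is saturated, $y\in\bar N$ and $\hgt y=1$, then $y\in A$. The same holds with the roles of $A$ and $B$ exchanged.
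\end{lemma}

\begin{proof}
Write $y=(y',c)$. Then $c_i=\pr{b_i}y\geq0$ and $\hgt y=\sum c_i$. If $c=0$, then $y'$ is nonnegative on $\sum\Delta_i$, so $y'=0$. If $y$ is integral of height one, then $c=e_j$ for some $j$ and $\pr{\Delta_i}{y'}\geq-\delta_{ij}$. Hence $y'\in\nabla_j$ by saturation.
\end{proof}

\subsection{Irreducibility}
As in \cite[\S2.3]{ACG}, we call $\mathcal Q$ \emph{irreducible} if for no nonempty proper $J\subset\{1,\dots,s\}$ the origin lies in the relative interior of $\Delta_J$.

\begin{lemma}\label{irred}
If $\mathcal Q$ is irreducible, then so are $\mathcal Q^*$ and all saturations of $\mathcal Q$. Moreover, $\Delta_1,\dots,\Delta_s$ satisfy the hypotheses of Lemma \ref{laurent} (iv).
\end{lemma}

\begin{proof}
Let $C_J$ be the cone generated by $\Delta_J$. The origin is in the relative interior of $\Delta_J$ exactly when $C_J$ is a linear subspace. We have $C_J+C_{J^c}=M_\rr$. Also $C_J\cap C_{J^c}=0$, since a vector in the intersection is nonnegative on every $\nabla_j$.

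Suppose that $C_J$ is a subspace. For $m\in C_{J^c}$ write $-m=m'+m''$ with $m'\in C_J$ and $m''\in C_{J^c}$. Then $m+m''\in C_J\cap C_{J^c}=0$, so $C_{J^c}$ is a subspace too. The cones generated by $\nabla_J$ and $\nabla_{J^c}$ lie in the complementary subspaces $C_{J^c}^\perp$ and $C_J^\perp$ and add up to $N_\rr$, so they are subspaces. By symmetry, irreducibility can be read off from either one of the two collections. It is therefore preserved by duality and by enlarging one collection at a time.

Finally, let $m$ be a lattice point in the relative interior of $\Delta_J$. Any $y\in\nabla_j\cap N$ is at least $-1$ on $\Delta_J$ and vanishes at $0\in\Delta_J$. Hence $\pr my>-1$, that is, $\pr my\geq0$. Since this holds for all such $y$, we get $m=0$.
\end{proof}

\subsection{Complete intersections associated to admissible pairs}\label{geometry}
Let $A^\circ=A\setminus\{p_1,\dots,p_s\}$, and let $n_a\in N$ be the projection of $a\in A^\circ$. If $a\in A_j$, then $n_a$ is nonnegative on $\Delta_i$ for $i\neq j$, so its minimum on $\Delta_j$ must be $-1$. Thus the $n_a$ are primitive and distinct.

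Choose any projective simplicial toric variety $Z$ whose rays are generated by the $n_a$. One can be obtained by star subdivisions of the fan over the faces of their convex hull. We regard the cones of $Z$ as subsets of $A^\circ$. Let $X\subseteq Z$ be defined in homogeneous coordinates by
\[
g_i=\sum_{b\in B_i}c_b\prod_{a\in A^\circ}x_a^{\pr ba}=0,\qquad i=1,\dots,s,
\]
with general coefficients $c_b$. The product of the marked monomials is $\prod_ax_a$, so the degrees of the $g_i$ add up to $-K_Z$. We call $X$ \emph{quasismooth} if the Jacobian matrix of the $g_i$ has rank $s$ at all points over $X$. We define $X^*\subseteq Z^*$ in the same way from $\mathcal Q^*$.

For a cone $\tau$ of $Z$, let $J(\tau)=\{j:B_j\cap\tau^\perp=\emptyset\}$. This is the set of equations which vanish identically on $O_\tau$. By Lemma \ref{laurent} (i),
\begin{equation}\label{strata}
X\cap O_\tau\text{ is empty or has dimension }n-|\tau|+|J(\tau)|.
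\end{equation}
Moreover, the vector
\begin{equation}\label{ytau}
y_\tau=\sum_{a\in\tau}a-\sum_{j\in J(\tau)}p_j
\end{equation}
is nonnegative on $B$ and has height $|\tau|-|J(\tau)|$.

\begin{lemma}\label{dense}
Every component of $X$ has dimension $n$ and meets the torus of $Z$.
\end{lemma}

\begin{proof}
Every component has dimension at least $n$. For $\tau\neq\emptyset$ we have $\hgt y_\tau>0$ by Lemma \ref{height}, so $\dim(X\cap O_\tau)<n$.
\end{proof}

We will use the Cayley trick, as in \cite[\S1.4]{ACG}. The subsets of the sets $\tau\cup\{p_1,\dots,p_s\}$, with $\tau$ a cone of $Z$, form a simplicial fan in $\bar N_\rr$. Its toric orbifold $Y^0$ is a vector bundle of rank $s$ over the orbifold $Z$, with fiber coordinates $t_j$ corresponding to the $p_j$. It carries the function
\[
W=t_1g_1+\dots+t_sg_s=\sum_{b\in B}c_b\chi^b.
\]
The critical points of $W$ are given by $g_1=\dots=g_s=0$ and $\sum t_j\,dg_j=0$. Thus $X$ is quasismooth if and only if they all lie in the zero section, and in this case the critical locus is $X$.

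\section{Smoothness in dimension at most three}\label{sec-smooth}

In this section $\mathcal Q$ is a saturated pair of dimension $n\leq3$.

\begin{theorem}\label{smooth}
The variety $X$ is smooth and is contained in the smooth locus of $Z$. If $\mathcal Q$ is irreducible, then $X$ is a Calabi-Yau manifold.
\end{theorem}

We first use the maximality of $A$ to restrict the shape of a possible singular point. We then construct a monomial with rational exponents which does not vanish at this point. Finally, we use it to produce a new element of $B$.

\subsection{Singularities of the ambient space}

\begin{lemma}\label{key}
Let $\tau$ be a cone of $Z$ and let $y=\sum_{a\in\tau}y_aa+\sum_jc_jp_j$, with all $y_a\geq0$, be a point of $\bar N$ which is nonnegative on $B$. Then either $\hgt y\geq2$ or $y\in\tau\cup\{0,p_1,\dots,p_s\}$.
\end{lemma}

\begin{proof}
If $\hgt y\leq1$, then $y\in A\cup\{0\}$ by Lemma \ref{height}. If $y\in A^\circ$, then $n_y$ generates a ray of the fan and lies in the cone $\tau$. Hence $y\in\tau$.
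\end{proof}

The next argument adapts the familiar comparison between the age of a group element and that of its inverse \cite{Re}.

\begin{proposition}\label{ambient}
If $X$ meets $O_\tau$, then $\tau$ is a smooth cone.
\end{proposition}

\begin{proof}
Otherwise there are $y_a,c_j\in[0,1)$, with the $y_a$ not all zero, such that
\[
y=\sum_{a\in\tau}y_aa-\sum_jc_jp_j\in\bar N.
\]
For $b\in B_j$ the integer $\pr by$ is at least $-c_j>-1$, so $y$ is nonnegative on $B$. If $j\notin J(\tau)$, pairing $y$ with an element of $B_j\cap\tau^\perp$ shows that $c_j=0$. Hence
\[
y'=y_\tau-y=\sum_{a\in\tau}(1-y_a)a-\sum_{j\in J(\tau)}(1-c_j)p_j.
\]
The first sum is nonnegative on $B$, and positive on $B_j$ for $j\in J(\tau)$. Thus $\pr b{y'}>-1$ for all $b\in B$, and $y'$ is also nonnegative on $B$. Both $y$ and $y'$ have a non-integral coefficient, so they have height at least $2$ by Lemma \ref{key}. By \eqref{strata} we get $4\leq\hgt y_\tau\leq n$, a contradiction.
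\end{proof}

\subsection{The structure of a singular point}
Until the end of \S\ref{odd} we assume that $X$ is singular. Then $W$ has a critical point outside the zero section of $Y^0$. Let $O_\sigma$ be the orbit containing it. Some $p_j$ does not belong to $\sigma$. Together with Proposition \ref{ambient}, this shows that
\begin{equation}\label{basis}
\sigma\cup\{\nu\}\text{ is part of a basis of }\bar N.
\end{equation}
Let $y$ be a nonnegative integral combination of $\sigma$ and let $c\geq1$ be an integer. Since $y-c\nu$ has a negative coefficient on some $p_j$, Lemma \ref{key} gives
\begin{equation}\label{terminal}
\pr by\geq c\text{ for all }b\in B\quad\Longrightarrow\quad\hgt y\geq cs+2.
\end{equation}

We call the elements of $B$ \emph{monomials}. The \emph{support} of $b\in B$ is $\supp b=\{a\in\sigma:\pr ba>0\}$, and its \emph{degree} is $\sum_{a\in\sigma}\pr ba$. Let $L=\{a_1,\dots,a_k\}\subseteq\sigma$ be the union of the supports of the monomials of degree one.

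\begin{lemma}\label{isolated}
We have $n=3$ and $|\sigma|+k=2s+2$, and no monomial has degree zero. There are monomials $u_j,v_j$ of degree one with support $\{a_j\}$ such that the vectors $w_j=v_j-u_j$ form a basis of $(\sigma\cup\{\nu\})^\perp\subseteq\bar M_\rr$. Outside the zero section, the critical locus of $W$ has dimension one.
\end{lemma}

\begin{proof}
If some monomial had degree zero, then $W|_{O_\sigma}$ would be a general Laurent polynomial with a singular zero, against Lemma \ref{laurent} (i). So the critical locus in $O_\sigma$ is defined by the $k$ polynomials $\partial W/\partial x_{a_j}|_{O_\sigma}$, whose coefficients are general and independent. Lemma \ref{laurent} (ii) gives $u_j,v_j$ such that the $w_j$ are independent. The $w_j$ are orthogonal to $\sigma$ and $\nu$, so
\[
|\sigma|+k\leq d-1=2s+n-1.
\]
On the other hand, \eqref{terminal} with $y=\sum_{a\in\sigma}a+\sum_{a\in L}a$ and $c=2$ gives $|\sigma|+k\geq2s+2$. Thus $n=3$ and equality holds. The critical locus in $O_\sigma$ has dimension $d-|\sigma|-k=1$. The same argument applies to every orbit outside the zero section which contains a critical point.
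\end{proof}

Call a set $S\subseteq\sigma\setminus L$ \emph{free} if it contains the support of no monomial. Let $\Gamma(S)$ be the set of all $a\in\sigma\setminus(L\cup S)$ for which some monomial $b$ has $\pr ba=1$ and $\supp b\subseteq S\cup\{a\}$. We have the following version of the usual condition for an isolated singularity, cf.\ \cite{KS,ACG19}.

\begin{lemma}\label{hall}
If $S$ is free, then $|\Gamma(S)|\geq|S|$.
\end{lemma}

\begin{proof}
In the chart $\cc^\sigma\times O_\sigma$, the function $W$ vanishes on $\cc^S\times O_\sigma$, which has dimension $|S|+k+1$. The only derivatives of $W$ which can be nonzero there are the $\partial W/\partial x_a$ with $a\in L\cup\Gamma(S)$. They have a common zero, so the critical locus in this chart has dimension at least $|S|+1-|\Gamma(S)|$. The chart does not meet the zero section, so we conclude by Lemma \ref{isolated}.
\end{proof}

We now split off some quadratic terms. A \emph{matching} consists of disjoint sets $P,Q\subseteq\sigma\setminus L$ and a set $H$ of monomials of degree two, such that:
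\begin{itemize}
\item the supports of the elements of $H$ partition $P\cup Q$, and each consists of one element of $P$ and one of $Q$;
\item if the support of a monomial meets $Q$, then it meets $L\cup P$.
\end{itemize}
The empty sets form a matching. Fix a matching with $|H|$ maximal and put
\[
D=\sigma\setminus(L\cup P\cup Q),\qquad F=\{b\in B:\supp b\subseteq D\},\qquad s_0=s-k-|H|.
\]
Then $|D|=2s_0+2$. The elements of $F$ have degree at least two, and the support of any other monomial meets $L\cup P$. If $S\subseteq D$ is free, then $S\cup Q$ is free and $\Gamma(S\cup Q)\subseteq P\cup(\Gamma(S)\cap D)$. Therefore
\begin{equation}\label{hallD}
|\Gamma(S)\cap D|\geq|S|\quad\text{for every free }S\subseteq D.
\end{equation}

\begin{lemma}\label{weights}
Let $y=\sum_{a\in D}y_aa$.
\begin{enumerate}
\item If the $y_a$ are integers and $\pr Fy\geq c$ for an integer $c\geq1$, then $\hgt y\geq cs_0+2$.
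\item If the $y_a$ are real and not all zero, and $\pr Fy\geq0$, then $\hgt y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\{y\geq t\}$ for $\{a\in D:y_a\geq t\}$, and similarly for other conditions.

(i) For each integer $t\geq1$ the set $S=\{y\leq-t\}$ is free, and $\Gamma(S)\cap D\subseteq\{y\geq c+t\}$. Summing \eqref{hallD} over $t$ shows that replacing each $y_a$ by $\min(\max(y_a,0),c)$ does not increase $\hgt y$. This also preserves $\pr Fy\geq c$, so we may assume that all $y_a\geq0$. Now apply \eqref{terminal} to $y+c\sum_{a\in L\cup P}a$.

(ii) For real $t>0$ the set $S=\{y\leq-t\}$ is free. Since the elements of $F$ have degree at least two, $\Gamma(S)\cap D\subseteq\{y\geq t\}$. Hence the integrand in
\[
\hgt y=\int_0^\infty\bigl(|\{y\geq t\}|-|\{y\leq-t\}|\bigr)\,dt
\]
is nonnegative. Suppose that $\hgt y=0$. Then $|\{y=t\}|=|\{y=-t\}|$ for all $t>0$. Let $S\subseteq\{y=-t\}$ and apply \eqref{hallD} to $S'=S\cup\{y<-t\}$. An element $a\in\Gamma(S')\cap D$ either has $y_a>t$, or has $y_a=t$ and is joined to an element of $S$ by a monomial of degree two. So at least $|S|$ elements are of the second kind. By Hall's marriage theorem, monomials of degree two match $\{y=-t\}$ with $\{y=t\}$. Also, if the support of an element of $F$ meets $\{y<0\}$, then it meets $\{y>0\}$. We can thus add $\{y>0\}$ to $P$ and $\{y<0\}$ to $Q$, contradicting the maximality of $|H|$.
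\end{proof}

\begin{lemma}\label{lambda}
The restrictions to $D$ of the elements of $F$ span $\rr^D$. There is a combination $f=\sum_{b\in F}\lambda_bb$, with all $\lambda_b>0$, such that $\pr fa=1$ for all $a\in D$ and
\[
\beta:=\hgt f-s_0\in(0,1].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{weights} (ii), the vector $(1,\dots,1)\in\rr^D$ is interior to the cone generated by these restrictions. This gives the first statement, and a solution of the equations $\pr fa=1$ with all $\lambda_b>0$.

By linear programming duality, the maximum of $\sum\lambda_b$ over the nonnegative solutions equals the minimum of $\hgt y$ over all $y=\sum_{a\in D}y_aa$ with $\pr Fy\geq1$. This minimum is attained at a rational point. Clearing denominators and using Lemma \ref{weights} (i), we see that it exceeds $s_0$. A convex combination of the two solutions has $\beta>0$ and all $\lambda_b>0$. Finally $2\sum\lambda_b\leq|D|=2s_0+2$, because all degrees are at least two.
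\end{proof}

We fix such an $f$. Put $h=\sum_{b\in H}b$ and, for $\theta\in\rr^k$,
\[
z(\theta)=f+h+\sum_{j=1}^k\bigl((1-\theta_j)u_j+\theta_jv_j\bigr).
\]
This vector takes the value $1$ on every element of $\sigma$ and has height $s+\beta$.

\subsection{A monomial with rational exponents}

\begin{proposition}\label{rational}
There is $m_*\in\bar M_\rr$ of height one which vanishes on $\sigma$ and is nonnegative on $A$.
\end{proposition}

\begin{proof}
It suffices to find $\theta$ with $\pr{z(\theta)}A\geq1$, and to put $m_*=(z(\theta)-\mu)/\beta$.

Call the $2k$ monomials $u_j,v_j$ \emph{terms}, and write $\bar u_j=v_j$ and $\bar v_j=u_j$. Let $\mathcal S\supseteq A$ be the set of all $y\in\bar N$ of height one which are nonnegative on $F$, on $H$ and on the terms. The function $\varphi(y)=\pr{f+h}y$ takes a closed discrete set of nonnegative values on $\mathcal S$. It has two properties.

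(a) \emph{If $y\in\mathcal S$ vanishes on all terms, then $\varphi(y)\geq1$.} Indeed, $y$ is orthogonal to all $w_j$. By Lemma \ref{isolated} and \eqref{basis} we have $y=\sum_{a\in\sigma}y_aa-c\nu$ with integral coefficients. Here $y_a=c$ for $a\in L$, the two coefficients on the support of an element of $H$ add up to at least $c$, and $y_D=\sum_{a\in D}y_aa$ satisfies $\pr F{y_D}\geq c$. Thus $1=\hgt y\geq\hgt y_D-cs_0$, and Lemma \ref{weights} (i) forces $c\leq0$. Hence $\varphi(y)=\pr{z(0)}y=1-c\beta\geq1$.

(b) \emph{If $y,y'\in\mathcal S$, $\pr{u_j}y\geq1$ and $\pr{v_j}{y'}\geq1$, then $y+y'-a_j\in\mathcal S$, and its value under $\varphi$ is $\varphi(y)+\varphi(y')$.} This holds because $a_j$ takes the value $1$ on $u_j$ and $v_j$, and vanishes on $F$, on $H$ and on the other terms.

For a term $\ell$, let $\mathcal S_\ell$ be the set of $y\in\mathcal S$ which take the value $1$ on $\bar\ell$ and $0$ on all other terms. Let $\omega(\ell)$ be the minimum of $\varphi$ on $\mathcal S_\ell$, or $\infty$ if this set is empty. By (a) and (b) we have $\omega(\ell)+\omega(\bar\ell)\geq1$. Call $\ell$ \emph{light} if $\omega(\ell)<1/2$, so that $\ell$ and $\bar\ell$ are not both light. Define
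\[
\vartheta(\ell)=\begin{cases}\omega(\ell)&\text{if $\ell$ is light},\\ 1-\omega(\bar\ell)&\text{if $\bar\ell$ is light},\\ 1/2&\text{otherwise}.\end{cases}
\]
Since $\vartheta(\ell)+\vartheta(\bar\ell)=1$, the vector $z=f+h+\sum_\ell\vartheta(\ell)\ell$ is of the form $z(\theta)$.

We claim that $\pr zy\geq1$ for all $y\in\mathcal S$. If $y$ is positive on a light term $\ell$, combine it as in (b) with a minimizer of $\varphi$ on $\mathcal S_\ell$. This lowers $\pr\ell y$ by one, does not change the values on the other terms, and raises $\varphi$ by $\vartheta(\ell)$. So $\pr zy$ is unchanged, and we may assume that $y$ vanishes on the light terms. All remaining terms have $\vartheta\geq1/2$, so the claim is clear if $\sum_\ell\pr\ell y\geq2$. If this sum is $0$, use (a). If it is $1$, then $y\in\mathcal S_{\bar\ell}$ for a term $\ell$ which is not light, and $\pr zy\geq\omega(\bar\ell)+\vartheta(\ell)\geq1$.
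\end{proof}

By \eqref{basis} there are lattice points $m'\in\sigma^\perp\cap\bar M$ of height one. For each of them, $m'+\mu-(1-\beta)m_*-z(0)$ is orthogonal to $\sigma$ and $\nu$. Hence there is a unique $\theta\in\rr^k$ with
\begin{equation}\label{round}
m'+\mu=(1-\beta)m_*+z(\theta).
\end{equation}
Adding $w_j$ to $m'$ adds $1$ to $\theta_j$. If $\theta\in[0,1]^k$, all summands on the right of \eqref{round} are nonnegative on $A$, so $\pr{m'}A\geq-1$. It remains to deal with the elements of $A$ where equality holds.

We say that $F$ is \emph{odd} if there is $E\subseteq D$ such that $\sum_{a\in E}\pr ba$ is odd for all $b\in F$. For example, $x_1x_2+x_3^3+x_4^3$ is odd, while $x_1^2+x_2^2+x_3^2+x_4^2$ is not.

\subsection{A parity argument}

\begin{proposition}\label{parity}
The set $F$ is odd.
\end{proposition}

\begin{proof}
Suppose not. By linear algebra over $\zz/2\zz$, there is a subset $F'\subseteq F$ of odd cardinality whose sum takes even values on $\sigma$. By \eqref{basis} there is $m''\in\bar M$ such that
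\[
m'=\sum_{b\in F'}b-2m''
\]
vanishes on $\sigma$ and has height one. Let $\theta$ be as in \eqref{round}. Choose integers $r_j$ with $\theta_j-r_j\in[0,1]$. When $\theta_j\in\zz$ there are two choices, and we take the even one. Put $m=m'-\sum r_jw_j$, so that $m+\mu=(1-\beta)m_*+z(\theta-r)$.

Suppose that $\pr ma=-1$ for some $a\in A$. Then $a$ is orthogonal to $z(\theta-r)$. So it is orthogonal to $F$, and to both $u_j$ and $v_j$ whenever $\theta_j\notin\zz$. Therefore $\pr{m'}a$ and all the $r_j\pr{w_j}a$ are even, which is absurd.

Thus $m$ is nonnegative on $A$, and $m\in B$ by Lemma \ref{height}. This is a monomial of degree zero, against Lemma \ref{isolated}.
\end{proof}

\subsection{The role of the marked monomials}\label{odd}

\begin{proposition}\label{marked}
The set $F$ is not odd.
\end{proposition}

\begin{proof}
Suppose that it is odd with respect to $E\subseteq D$. Lemma \ref{weights} (i) with $c=1$ gives $|E|\geq s_0+2$. Consider
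\[
y_0=\frac13\sum_{a\in E}a+\frac23\sum_{a\in D\setminus E}a+\sum_{a\in L\cup P}a-\nu.
\]
An element of $F$ of degree two has one variable in $E$ and one outside $E$. It follows that $y_0$ is nonnegative on $B$. It vanishes on $H$ and on all $u_j,v_j$. Moreover
\[
\hgt y_0=\frac{s_0+4-|E|}3\leq\frac23,\qquad 0\leq\pr{z(0)}{y_0}=\hgt y_0-\beta.
\]
In particular $\beta<1$. We will find an element of $B\cup\{0\}$ which is negative on $y_0$.

Choose $m'$ in \eqref{round} with $\theta\in[0,1)^k$, and let $R_0=\{j:\theta_j=0\}$. Consider the lattice point
\[
m^0=m'+\mu-h-\sum_{j\in R_0}u_j=(1-\beta)m_*+f+\sum_{j\notin R_0}\bigl((1-\theta_j)u_j+\theta_jv_j\bigr).
\]

\emph{Step 1: colors.} Say that the elements of $A_i$ have \emph{color} $i$. Form a graph on the $s$ colors, with one edge for each $b\in H$, joining the colors of the two elements of $\supp b$. Given $R\subseteq R_0$, call a color or an edge \emph{active} if its connected component contains the color of some $a_j$ with $j\in R$. There are at most $|R|$ such components, so
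\begin{equation}\label{count}
\#\{\text{active colors}\}\leq\#\{\text{active edges}\}+|R|.
\end{equation}
Given also a choice of $\ell_j\in\{u_j,v_j\}$ for each $j\in R_0\setminus R$, put
\[
m_R=m^0+\sum_{j\in R_0\setminus R}\ell_j+\sum_{b\in H\text{ inactive}}b\ \in\bar M.
\]
All summands are nonnegative on $A$, and
\begin{equation}\label{mR}
\hgt m_R=s+1-|R|-\#\{\text{active edges}\},\qquad\pr{m_R}{y_0}=\hgt y_0-1<0.
\end{equation}
Let $V_R\subseteq\bar N_\rr$ be the subspace orthogonal to $m_*$, to $F$, and to $u_j,v_j$ for all $j\notin R$. Consider the condition
\begin{equation}\label{cond}
A\cap m_R^\perp\subseteq V_R.
\end{equation}
It holds for $R=R_0$, because $\beta<1$. Choose $R$ minimal such that it holds for some choice of the $\ell_j$, and fix that choice.

\emph{Step 2: every $a\in A\cap m_R^\perp$ has an active color.} Put
\[
\psi=\sum_{i\text{ inactive}}b_i-\sum_{b\in H\text{ inactive}}b.
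\]
For $a\in A\cap m_R^\perp$, the value $\pr\psi a$ is $1$ if the color of $a$ is inactive and $0$ otherwise. By construction, $\psi$ vanishes on $P\cup Q$ and on $a_j$ for $j\in R$. By Lemma \ref{lambda} we can subtract from $\psi$ a linear combination of $F$, of the $u_j$ with $j\notin R$, and of $m_*$, so that the result vanishes on $\sigma$ and $\nu$. The result is then a combination of the $w_j$. Hence there are real numbers $\kappa_j$ such that
\[
\psi=\sum_{j\in R}\kappa_j(v_j-u_j)\quad\text{on }V_R.
\]
It is enough to show that all $\kappa_j$ vanish.

Let $R'=\{j\in R:\kappa_j=0\}$. For $j\in R\setminus R'$ put $\ell_j=v_j$ if $\kappa_j>0$ and $\ell_j=u_j$ if $\kappa_j<0$. Edges which are inactive for $R$ are inactive for $R'$. So $m_{R'}-m_R$ is the sum of the new $\ell_j$ and of some elements of $H$. If $a\in A\cap m_{R'}^\perp$, then $a$ is orthogonal to $m_R$ and to the new $\ell_j$. Thus $a\in V_R$ and
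\[
0\leq\pr\psi a=-\sum_{j\in R\setminus R'}|\kappa_j|\,\pr{\bar\ell_j}a.
\]
This forces $a\in V_{R'}$. So $R'$ satisfies \eqref{cond}, and $R'=R$ by minimality.

\emph{Step 3: conclusion.} By Step 2, the lattice point
\[
m=m_R-\sum_{i\text{ inactive}}b_i
\]
is nonnegative on $A$. By \eqref{count} and \eqref{mR} its height is at most one, so $m\in B\cup\{0\}$ by Lemma \ref{height}. But $\pr m{y_0}\leq\pr{m_R}{y_0}<0$, while $y_0$ is nonnegative on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Proposition \ref{ambient}, $X$ lies in the smooth locus of $Z$. If $X$ were singular, Propositions \ref{parity} and \ref{marked} would contradict each other. So $X$ is smooth, and $K_X$ is trivial by adjunction. If $\mathcal Q$ is irreducible, the remaining conditions follow from Lemmas \ref{laurent} (iv), \ref{irred} and \ref{dense}.
\end{proof}

\section{Mirror pairs of Calabi-Yau threefolds}\label{sec-mirror}

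\subsection{The critical locus of the potential}
If the degrees of the $g_i$ are not nef, the fan of $Y^0$ need not have convex support, so we enlarge it. Choose a general ample $\qq$-divisor $\sum h_aD_a$ on $Z$. Lifting each $a\in A^\circ$ to level $h_a$ and each $p_j$ to level $0$ defines a regular simplicial subdivision $\Sigma$ of $\Cone(A)$. By ampleness it contains the fan of $Y^0$, so all elements of $A$ generate rays of $\Sigma$.

Let $Y\supseteq Y^0$ be the toric orbifold of $\Sigma$. Its coarse space is projective over the affine toric variety $Y_{\rm aff}$ of $\Cone(A)$, and $W$ is regular on $Y$. The one-parameter subgroup $\nu$ scales $W$ with weight one and scales the fibers of $Y^0$. By Lemma \ref{height}, $\nu$ is interior to $\Cone(A)$, so it contracts $Y_{\rm aff}$ to its vertex.

\begin{proposition}\label{critical}
Let $\mathcal Q$ be an admissible pair of any dimension. If $X$ is quasismooth, then the critical locus of $W$ on $Y$ is $X$.
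\end{proposition}

\begin{proof}
Suppose that the set $C$ of critical points in $Y\setminus Y^0$ is nonempty. It is closed and $\nu$-invariant, and all limits for $t\to0$ exist. The weight of an ample linearized line bundle changes strictly, and always in the same direction, between the two ends of a nonconstant orbit. This weight takes finitely many values on the fixed locus, and $X$ is pointwise fixed. So there is a fixed point $q\in C$ which is not the limit for $t\to\infty$ of any other critical point.

Let $q\in O_\sigma$. Since $q$ is fixed, $\nu=\sum_{a\in\sigma}\xi_aa$ with $\xi_a\in\qq$. In the chart of $\sigma$, the function $W$ has degree one for the weights $\xi_a$. For an integer $r\geq0$ let $S=\{a:\xi_a<-r\}$. Then $q$ is the only critical point in $\cc^S\times\{q\}$. By homogeneity, the only derivatives of $W$ which can be nonzero on this subspace are the $\partial W/\partial x_a$ with $1-\xi_a<-r$. Therefore
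\begin{equation}\label{charges}
\#\{a:\xi_a<-r\}\leq\#\{a:\xi_a>1+r\}.
\end{equation}

Define $\xi'_a\equiv\xi_a$ modulo $\zz$ by moving each $\xi_a<0$ into $[0,1)$ and each $\xi_a>1$ into $(0,1]$, and keeping the others. Then $\nu'=\sum\xi'_aa\in\bar N$. Summing \eqref{charges} over $r$ gives $\hgt\nu'\leq\hgt\nu$. Since $\pr b\nu=1$, each $b\in B$ is positive on some $a$ with $\xi_a>0$, and for such $a$ we have $\xi'_a>0$. Hence $\pr b{\nu'}\geq1$.

Thus $\nu'-\nu$ is nonnegative on $B$ and has height at most zero, so $\nu=\nu'\in\Cone(\sigma)$ by Lemma \ref{height}. As $\nu$ is in the relative interior of the cone $\{p_1,\dots,p_s\}\in\Sigma$, the set $\sigma$ contains all the $p_j$. Since $Z$ is complete, all such cones belong to the fan of $Y^0$. This contradicts $q\notin Y^0$.
\end{proof}

\subsection{Hodge numbers}
For a nonzero $t\in\cc$ let
\[
H_{\rm orb}(Y,W)=\bigoplus_VH^*\bigl(V,V\cap W^{-1}(t);\cc\bigr),
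\]
where $V$ runs over the components of the inertia stack of $Y$. By homogeneity this does not depend on $t$. There is one component for each lattice point $\sum_{a\in\sigma}y_aa$ with $\sigma\in\Sigma$ and $0<y_a<1$, and its coarse space is the closure of $O_\sigma$. Each summand has the same dimension as the twisted de Rham cohomology of $(V,W)$ \cite{Sa}.

We use the following result.

\begin{theorem}[Harder-Lee {\cite[Theorem 1.1]{HL}}]\label{HL}
Let $\Sigma,\Sigma^*$ be simplicial quasi-projective fans in dual lattices of rank $d$, whose supports pair nonnegatively. Assume that for each of them the union of the simplices $\Conv(\{0\}\cup\sigma)$ is convex. Let $Y,Y^*$ be their toric orbifolds, and let $W,W^*$ be general linear combinations of the characters given by the ray generators of $\Sigma^*,\Sigma$ respectively. Then the orbifold irregular Hodge numbers satisfy $f^{p,q}_{\rm orb}(Y,W)=f^{d-p,q}_{\rm orb}(Y^*,W^*)$ for all $p,q\in\qq$. In particular,
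\[
\dim H_{\rm orb}(Y,W)=\dim H_{\rm orb}(Y^*,W^*).
\]
\end{theorem}

Only the last equality is needed. Call a face $\Phi$ of $\Cone(B)$ and a face $\Psi$ of $\Cone(A)$ \emph{complementary} if they are orthogonal and $\dim\Phi+\dim\Psi=d$. Let $v(\Phi)$ be the normalized volume of $\Conv(\{0\}\cup(B\cap\Phi))$ in its linear span, with $v(0)=1$, and define $v(\Psi)$ similarly. The Euler number formula below has the same shape as those found for hypersurfaces in \cite{BD} and \cite[\S6]{Bat17}.

\begin{theorem}\label{mirror}
Let $\mathcal Q$ be an irreducible saturated pair of dimension three. Then $X$ and $X^*$ are smooth Calabi-Yau threefolds with
\[
h^{1,1}(X)=h^{2,1}(X^*),\qquad h^{2,1}(X)=h^{1,1}(X^*).
\]
Moreover, summing over all complementary pairs of faces,
\begin{equation}\label{euler}
\chi(X)=\sum_{(\Phi,\Psi)}(-1)^{\dim\Phi}\,v(\Phi)\,v(\Psi).
\end{equation}
\end{theorem}

\begin{proof}
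Both varieties are Calabi-Yau manifolds by Theorem \ref{smooth} and Lemma \ref{irred}. We first show that
\begin{equation}\label{thom}
H_{\rm orb}(Y,W)\cong H^{*-2s}(X,\cc).
\end{equation}
The summand of $V$ is the hypercohomology of $\mathcal K=R\Gamma_{\{\operatorname{Re}W\geq0\}}\cc_V$. This complex is equivariant under $\nu(\rr_{>0})$, which contracts $Y_{\rm aff}$ to its vertex. Since $V\to Y_{\rm aff}$ is proper, the hypercohomology can be computed on the fiber over the vertex. On this fiber $W=0$, so $\mathcal K$ restricts to the complex of vanishing cycles, which is supported on the critical locus of $W|_V$.

The differential $dW$ is invariant under stabilizers, so a critical point of $W|_V$ is a critical point of $W$. By Propositions \ref{critical} and \ref{ambient}, all critical points have trivial stabilizer. Thus only $V=Y$ contributes. Along $X$, the function $W=\sum t_jg_j$ is a nondegenerate quadratic form in the $2s$ normal directions. Its vanishing cycles are $\cc_X[-2s]$, trivialized by the Thom class of the zero section of $Y^0$. This proves \eqref{thom}.

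Now take Euler characteristics in \eqref{thom} and decompose into orbits. The orbit $O_\sigma$ occurs in $\mult(\sigma)$ components $V$. By Lemma \ref{laurent} (iii), each occurrence contributes
\[
\chi(O_\sigma)-\chi(O_\sigma\cap W^{-1}(t))=(-1)^{\dim\Phi}v(\Phi)
\]
if the face $\Phi=\Cone(B)\cap\sigma^\perp$ spans $\sigma^\perp$, and zero otherwise. The cones $\sigma$ which contribute for a given $\Phi$ are the maximal cones of $\Sigma$ in a complementary face $\Psi$. Their multiplicities add up to $v(\Psi)$. This proves \eqref{euler}.

Since $d=2s+3$ is odd, \eqref{euler} gives $\chi(X^*)=-\chi(X)$. The fans $\Sigma$ and $\Sigma^*$ built from $\mathcal Q$ and $\mathcal Q^*$ satisfy the hypotheses of Theorem \ref{HL}, the two unions of simplices being $\Conv(\{0\}\cup A)$ and $\Conv(\{0\}\cup B)$. By \eqref{thom}, $X$ and $X^*$ have the same total Betti number. For a Calabi-Yau threefold the Euler number is $2(h^{1,1}-h^{2,1})$ and the total Betti number is $4+2(h^{1,1}+h^{2,1})$. The theorem follows.
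\end{proof}

\subsection{Good pairs and \texorpdfstring{$\qq$}{Q}-nef-partitions}

\begin{corollary}\label{cor-good}
Let $\mathcal P$ be an irreducible good pair of generalized nef partitions with $s$ parts in a lattice of rank $s+3$. Every saturation of $\mathcal P$ defines smooth Calabi-Yau threefolds $X,X^*$ with exchanged Hodge numbers. The intersection of a general member of $\mathcal F_{\mathcal P}$ with the torus is a dense open subset of a flat specialization of $X$ in $Z$. The same holds for $\mathcal F_{\mathcal P^*}$ and $X^*$.
\end{corollary}

\begin{proof}
Let $(\Delta_\bullet,\nabla_\bullet)$ be a saturation. The first statement follows from Lemma \ref{irred} and Theorem \ref{mirror}. Setting to zero the coefficients of $g_i$ outside $\Delta^1_i$ gives the complete intersection in $Z$ of the admissible pair $(\Delta^1_\bullet,\nabla_\bullet)$. By Lemma \ref{dense} it has dimension three and its torus part is dense. The equations therefore remain a regular sequence over $Z$, so the specialization is flat. The argument for $\mathcal P^*$ is the same.
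\end{proof}

When $\mathcal P$ is not saturated, the corollary makes no claim about the stringy Hodge numbers of the special members themselves. For $\qq$-nef-partitions no enlargement is needed, and we obtain the statement conjectured in \cite{Mav}.

\begin{corollary}\label{cor-mav}
Let $\bar X\subseteq Z_\Delta$ and $\bar X^*\subseteq Z_\nabla$ be the general complete intersections in $\qq$-Fano toric varieties defined by dual $\qq$-nef-partitions. Assume that the associated saturated pair is irreducible of dimension three. Then $\bar X$ and $\bar X^*$ have projective crepant resolutions, and
\[
h^{p,q}_{\rm st}(\bar X)=h^{3-p,q}_{\rm st}(\bar X^*)\quad\text{for all }p,q.
\]
\end{corollary}

\begin{proof}
By \cite[\S2]{Mav}, the rays of $Z_\Delta$ are among the $n_a$, and the $i$-th summand of $\Delta$ has minimum $-\delta_{ij}$ on $n_a$ for $a\in A_j$. So we can choose $Z$ with a toric morphism $\pi:Z\to Z_\Delta$, and the divisors $\{g_i=0\}$ are the pull-backs of the $\qq$-Cartier divisors defining $\bar X$. In particular $X=\pi^{-1}(\bar X)$.

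If $|\tau|\geq2$, then $\hgt y_\tau\geq2$ by Lemma \ref{key}, so $\dim(X\cap O_\tau)\leq1$ by \eqref{strata}. Every orbit of codimension at least two in $Z_\Delta$ is the image of such an $O_\tau$. Hence $X\to\bar X$ is an isomorphism outside a subset of $\bar X$ of dimension at most one. Moreover $\bar X$ is Cohen-Macaulay, since it is locally a finite quotient of a complete intersection of Cartier divisors in a toric variety. Thus $\bar X$ is normal with trivial canonical class, and $X\to\bar X$ is a crepant resolution. The same holds for $\bar X^*$, and we conclude by Theorem \ref{mirror}.
\end{proof}

\begin{example}
Let $Z=\pp(1,1,1,1,1,2)$. Take all monomials of degrees $3$ and $4$, with marked monomials $x_1x_6$ and $x_2x_3x_4x_5$. Write $y\in N$ as a weight vector $(y_1,\dots,y_5,0)$, where the $y_i$ all lie in $\zz$ or all lie in $\frac12+\zz$, and let $\eta=\min(y_1,\dots,y_5)$. Then
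\[
-\min\pr{\Delta_1+\Delta_2}y=y_1+\dots+y_5-\min(\eta,7\eta).
\]
This equals $1$ only at the six ray generators of $Z$, so the pair is saturated. It equals $2$ at the primitive facet normal $(\frac12,\dots,\frac12,0)$, so $\Delta_1+\Delta_2$ is not reflexive. The threefold $X$ has $h^{1,1}=1$ and $\chi=-156$. Hence $X^*$ is a smooth Calabi-Yau threefold with $(h^{1,1},h^{2,1})=(79,1)$.
\end{example}

\subsection{A codimension two fourfold}
Consider the fake weighted projective space with integer grading $(1,1,2,3,3,4,4)$ and quotient grading $\frac13(1,2,0,0,0,1,2)$. Omitting coefficients and underlining the marked monomials, let
\[
\begin{cases}
g_1=\underline{x_4x_5}+x_3^3+x_1^2x_6+x_2^2x_7,\\
g_2=\underline{x_1x_2x_3x_6x_7}+x_6^3+x_7^3+x_4^4+x_5^4.
\end{cases}
\]
Dividing each unmarked monomial by the marked one gives seven vectors in $M$. Up to scaling, their only linear relation has coefficients $(2,3,3,1,1,2,2)$. So they are the vertices of a simplex with the origin in its interior, and these equations define an irreducible good pair of Delsarte type. Let $\mathcal Q$ be the saturation obtained by first adding all invariant monomials of degrees $6$ and $12$, and then enlarging the $\nabla_j$.

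\begin{proposition}\label{fourfold}
The fourfold $X$ associated to $\mathcal Q$ is not quasismooth for any choice of $Z$.
\end{proposition}

\begin{proof}
We represent a point of $\bar N_\rr$ by a vector $(y_1,\dots,y_7;c_1,c_2)$, modulo the vector $(1,1,2,3,3,4,4;6,12)$. Its value on a monomial of $g_j$ is the $y$-weight of the monomial minus $c_j$, and its height is $\sum y_i-c_1-c_2$. Lattice points are those congruent modulo $\zz^9$ to
\[
\rho\,(1,1,2,3,3,4,4;6,12)+\tfrac\kappa3\,(1,2,0,0,0,1,2;0,0),\qquad\rho\in\rr,\ \kappa\in\zz.
\]
We normalize by $y_6+y_7=0$. Then $c_1$ is a linear function on $\bar N_\rr$, and $8\rho\in\zz$ for lattice points. Let $\sigma\subseteq A$ consist of $p_2$ and the five elements corresponding to $x_1,\dots,x_5$. We claim that $c_1\leq0$ on $A$, with equality exactly on $\sigma$.

Let $a\in A$ have $c_1\geq0$. By the symmetry exchanging $x_1,x_6$ with $x_2,x_7$, we may assume that $y_6\geq0$. The monomials $x_1^6,x_2^6,x_1^2x_6,x_2^2x_7,x_3^3,x_4^2,x_5^2$ and $x_7^3$ give $y_1,y_2\geq0$ and
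\[
2y_1\geq c_1-y_6,\quad 2y_2\geq c_1+y_6,\quad 3y_3\geq c_1,\quad 2y_4,2y_5\geq c_1,\quad -c_2\geq3y_6.
\]
Hence $1=\hgt a\geq y_3+c_1+3y_6$. Also $y_3+c_1\equiv8\rho$ is an integer.

If $c_1>0$, then $y_3>0$ and equality must hold. So $0<c_1<1$, $y_6=0$ and $y_1=y_4=c_1/2$. This is impossible, because $y_1+y_4-y_6$ is an integer.

If $c_1=0$, then $6\rho\in\zz$, so $2\rho\in\zz$ and $c_2\in\{0,-1\}$. When $c_2=-1$ we get $y_1=\dots=y_5=0$, then $y_6=0$, and $a=p_2$. When $c_2=0$ we get $y_6=0$, so $3$ divides $\kappa$. Then $\rho\in\zz$, since otherwise $y_1,y_2,y_4,y_5\geq\frac12$. So $(y_1,\dots,y_5)$ is a standard basis vector. This proves the claim.

Thus $\sigma$ spans a simplicial face of $\Cone(A)$ containing no other element of $A$, and $\sigma\in\Sigma$ for every choice of $Z$. The monomials $x_3x_6$ and $x_3x_7$ are not invariant. So the only monomials of $W$ of degree at most one in $x_1,\dots,x_5,t_2$ are $t_2x_6^3$ and $t_2x_7^3$. Hence the critical locus of $W$ in $O_\sigma$ is the zero set of a binomial, which is nonempty. Since $\nu$ is not in the span of $\sigma$, these critical points are not fixed by $\nu$, so they do not lie in $X$. By Proposition \ref{critical}, $X$ is not quasismooth.
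\end{proof}

\end{document}
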